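\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumitem,geometry,hyperref}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Eq}{\mathrm{Eq}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\en}{en}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathbb C}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{nota}{Notations}

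\begin{document}

\title{Accessibility of homologically smooth\\ compact quantum group algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Dunwoody's accessibility theorem to quantum groups: up to Morita equivalence, a homologically smooth CQG algebra splits over a finite-dimensional algebra into pieces with at most one end. We deduce a classification of those of cohomological dimension one, and show that a torsion-free discrete quantum group of cohomological dimension one is a free group.
\end{abstract}

\section{Introduction}

An algebra $A$ is homologically smooth when it is of type $FP$ as a module over $A^e=A\otimes A^{op}$. The projective dimension of this module is the cohomological dimension $\cd(A)$. Le Clainche \cite{LC} showed that faithfully flat Hopf-Galois extensions build smooth algebras out of smooth algebras and smooth Hopf algebras, and Zhu \cite{ZhuCY} did the same for the twisted Calabi-Yau property. This paper addresses the converse problem: what structure does smoothness force on a Hopf algebra?

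For group algebras the basic answers are due to Stallings \cite{St}, Swan \cite{Sw} and Dunwoody \cite{Du79,Du85}. A group of type $FP_2$ is \emph{accessible}: it is the fundamental group of a finite graph of groups with finite edge groups and with vertex groups having at most one end. In cohomological dimension one the vertex groups are finite. We prove the corresponding theorems for quantum groups.

Recall \cite{DK} that a \emph{CQG algebra} is a Hopf $*$-algebra spanned by the coefficients of its finite-dimensional unitary comodules. These are the coordinate algebras of compact quantum groups, or equivalently the group algebras of discrete quantum groups. A finitely generated group has at most one end exactly when its group algebra $A$ satisfies $\HH^1(A,A^e)=0$, and this condition makes sense for any algebra. Our main result is the following.

\begin{thm}\label{main}
Let $H$ be a CQG algebra which is homologically smooth, or more generally whose augmentation ideal is a finitely presented left module. Then $H$ is a full corner of an amalgamated free product $A_1*_{A_0}A_2$ such that:
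\begin{enumerate}[label=(\roman*)]
\item $A_0$ and $A_2$ are finite-dimensional and semisimple;
\item $A_1$ is finitely generated and $\HH^1(A_1,A_1^e)=0$;
\item $H$ is homologically smooth if and only if $A_1$ is, and $\max(1,\cd (H))=\max(1,\cd (A_1))$.
\end{enumerate}
The $A_i$ are the weak Hopf algebras attached to an amalgamated free product of tensor categories $\V_1*_{\V_0}\V_2$ that is unitarily Morita equivalent to the category of unitary $H$-comodules.
\end{thm}

The categories $\V_i$ may have non-simple unit, so a single amalgam encodes a whole finite graph, HNN extensions included. Definitions are given in Section \ref{sec:amalgam}. In dimension one we obtain a classification.

\begin{thm}\label{dimone}
For a CQG algebra $H$, the following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $H$ is homologically smooth and $\cd(H)\le 1$;
\item $H$ is finitely generated and hereditary;
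\item the category of unitary $H$-comodules is unitarily Morita equivalent to an amalgamated free product of two multifusion categories.
\end{enumerate}
\end{thm}

Following \cite{ADC}, we call $H$ \emph{torsion-free} if every connected Q-system in its comodule category has the form $X\otimes\bar X$.

\begin{cor}\label{cor}
\begin{enumerate}[label=(\roman*)]
\item A torsion-free CQG algebra with $\cd(H)\le1$, finitely generated or not, is the group algebra of a free group.
\item Among finitely generated CQG algebras, the condition $\cd(H)\le 1$ is invariant under unitary monoidal equivalence, and even unitary Morita equivalence, of comodule categories.
\end{enumerate}
\end{cor}

Earlier work on quantum groups starts from a given splitting. Vergnioux \cite{Ve} and Fima-Freslon \cite{FF} attach quantum Bass-Serre trees to amalgams and to graphs of quantum groups, and Bichon \cite{Bi18} studies the cohomological dimension of free products. Subgroups of free quantum groups are described in \cite{FW,HK}. Corollary \ref{cor}(ii) concerns Bichon's question on the monoidal invariance of $\cd$ \cite{Bi16}. The answer is positive when both dimensions are assumed finite \cite{RZ,Bi26}, but for general Hopf algebras it is negative already in dimension one \cite{ZhuAS}.

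We follow the general plan of the theory of structure trees \cite{Du79,DD}. The obstacle is that the translate of a cut by a non-invertible object is not a set of vertices, so cuts cannot be intersected with their translates. The proof has three main ingredients:
\begin{enumerate}
\item cuts with coefficients, and a lower bound for their capacity (Proposition \ref{lower}), which rests on a categorical form of King's criterion for stable quiver representations \cite{Ki};
\item strict submodularity obtained from long edges, an idea that goes back to Bergman \cite{Be};
\item a noncommutative version of the Kneser-Dunwoody counting argument \cite{Du85}.
\end{enumerate}

Section 2 contains categorical preliminaries. Section 3 constructs nested families of cuts, and Section 4 turns them into amalgamated free products. The results above are proved in Section 5, and Section 6 gives an example.

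\begin{nota}
We work over $\CC$, and ``almost all'' means all but finitely many. Throughout, $H$ is a CQG algebra with counit $\varepsilon$, antipode $\mathcal S$, Haar state $\mathbf h$ and augmentation ideal $H^+$. Its category of finite-dimensional unitary comodules is $\C$, with forgetful functor $\omega$, and $H_X$ is the coefficient space of $X\in\C$. We identify $H^*$ with the space of natural endomorphisms of $\omega$.

Tensor products of objects are written by juxtaposition, and $x\prec Y$ means that $x$ is a simple summand of $Y$. Tensor subcategories are full, contain the unit, and are closed under sums, summands, products and conjugates. A category is \emph{finite} if it has finitely many simple objects.
\end{nota}

\section{Categorical preliminaries}

Let $\B$ be the C*-2-category whose objects are the connected Q-systems in $\C$, with $\B(a,b)$ the category of $a$-$b$-bimodules in $\C$. The trivial Q-system is denoted $o$, so $\B(o,o)=\C$. We use the following known facts; see \cite{LR,BKLR,CHJP} for the first two.

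\begin{enumerate}[label=(B\arabic*)]
\item Each $\B(a,b)$ is nonzero and semisimple, the units are simple, and every $Z$ has a conjugate $\bar Z$. Standard solutions of the conjugate equations give faithful positive traces $\Tr$ on the algebras $\End(Z)$, preserved by left and right partial traces. The dimension $d(Z)=\Tr(1_Z)$ is additive and multiplicative, and $d(\bar Z)=d(Z)\ge1$ for $Z\neq0$. Frobenius reciprocity, that is, passing to \emph{mates}, is isometric for $\|f\|^2=\Tr(f^*f)$.
\item Every connected Q-system in $\B(b,b)$ has the form $\bar xx$ with $x\in\B(c,b)$ simple, and the pair $(c,x)$ is unique up to equivalence. For simple $x$, the functor $U\mapsto Ux$ identifies $\B(a,c)$ with the right $\bar xx$-modules in $\B(a,b)$. The same holds for left modules.
\item An object of $\C$ carries only finitely many structures of connected Q-system, up to unitary equivalence \cite{IK}.
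\end{enumerate}

The next lemma is a form of a known criterion for biprojections \cite{Liu}.

\begin{lem}\label{subalg}
Let $n\in\B(a,b)$ be simple and let $Y\subset\bar nn$ be a unital subalgebra. Then $Y$ is a connected Q-system. Hence $n\simeq Ux$ with $U,x$ simple and $Y=\bar xx\subset\bar x\bar UUx$.
\end{lem}

\begin{proof}
Let $\iota:Y\to\bar nn$ be the isometric inclusion, let $\alpha:nY\to n$ be its mate, and put $t=d(Y)/d(n)$. Since $n$ is simple, $\alpha\alpha^*=t$, and the partial traces of $\iota\iota^*$ equal $t$. The multiplication $\mu$ of $Y$ satisfies $\iota\mu=(1\otimes\alpha)(\iota\otimes1)$. Hence $\mu\mu^*\le t$ and $\Tr(\mu\mu^*)=t\,d(Y)$, so $\mu\mu^*=t$. An algebra with this property is a Q-system \cite{LR,BKLR}. Now apply (B2) to the right $Y$-module $n$.
\end{proof}

\begin{defi}
A \emph{diagram} $M$ consists of objects $M_i\in\B(b,c_i)$ and of a set of \emph{arrows} $\varphi:M_iT_\varphi\to M_j$, where $T_\varphi\in\B(c_i,c_j)$. A \emph{subdiagram} is a family of subobjects $N_i\subset M_i$ preserved by the arrows. For $V\in\B(b',b)$, the diagram $VM$ has objects $VM_i$ and arrows $1\otimes\varphi$.
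\end{defi}

\begin{prop}\label{king}
Let $\theta(N)=\sum_i\theta_i\,d(N_i)$, where the $\theta_i$ are real and almost all zero. If $\theta\ge0$ on the subdiagrams of $M$, then $\theta\geq0$ on the subdiagrams of $VM$.
\end{prop}

\begin{proof}
We adapt the Kempf-Ness argument of \cite{Ki}. Keep only the indices with $\theta_i\ne0$, and take as arrows all composites of arrows between them. This does not change the values of $\theta$, for $M$ or for $VM$. We may take each $T_\varphi$ simple, hence a summand of $\bar M_iM_j$, and replace the arrows by a basis of their span. So the diagram may be assumed finite.

Subtracting a nonnegative constant from all the $\theta_i$, we may assume that $\theta(N)=0$ for some nonzero subdiagram $N$. Both $N$ and $M/N$ then satisfy the hypothesis, and the conclusion is stable under extensions. By induction on the length we may therefore assume that $\theta(M)=0$ and that $\theta>0$ on proper nonzero subdiagrams.

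On the group $\prod_i\mathrm{Aut}(M_i)$ consider
\[\Phi(g)=\sum_\varphi\|g_j\varphi(g_i^{-1}\otimes1)\|^2-\sum_i\theta_i\Tr\log(g_i^*g_i).\]
It is unchanged when $g$ is multiplied on the left by unitaries or by a common scalar. Let $\xi=(\xi_i)$ be self-adjoint and not a common scalar. We claim that the convex function $s\mapsto\Phi(e^{s\xi})$ tends to $+\infty$ with $s$. If some arrow has a component that raises the eigenvalue of $\xi$, the first sum grows exponentially. Otherwise the spectral subobjects $N^t=\{\xi\le t\}$ are subdiagrams, and $\sum\theta_i\Tr\xi_i=-\int\theta(N^t)\,dt<0$. This proves the claim. By convexity and compactness of the sphere of directions, $\Phi$ attains its minimum.

The second sum in $\Phi$ is a group homomorphism. So after replacing $M$ by an isomorphic diagram, the minimum is at $g=1$. Differentiating gives, for all self-adjoint $\xi$,
\[\sum_i\theta_i\Tr\xi_i=\sum_\varphi\big(\Tr(\varphi^*\xi_j\varphi)-\Tr(\varphi(\xi_i\otimes1)\varphi^*)\big).\]
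Let $q_i$ be the projections onto a subdiagram $N$ of $VM$, and take for $\xi_i$ their partial traces over $V$. We get
\[\theta(N)=\sum_\varphi\big(\|q_j(1\otimes\varphi)\|^2-\|(1\otimes\varphi)(q_i\otimes1)\|^2\big).\]
Each term is nonnegative, because $(1\otimes\varphi)(q_i\otimes1)=q_j(1\otimes\varphi)(q_i\otimes1)$.
\end{proof}

\section{Cuts}

In this section $H$ is finitely generated. We fix a \emph{generator} $S$, that is, a self-conjugate object which contains the unit and generates $\C$.

\subsection{Definitions and examples}

The set $X_a=\Irr\B(a,o)$ is a connected locally finite graph, with $x,x'$ adjacent when $x'\prec xS$. An edge has the symmetric weight
\[w(x,x')=d(x)d(x')\dim\Hom(x',xS)\ge1.\]
For $K\subset X_a$, let $\partial K$ be the set of endpoints of the edges from $K$ to its complement $K^c$. The \emph{capacity} of $K$ is $\capa K=\sum_{x\in K,\,x'\notin K}w(x,x')$. It is finite exactly when $\partial K$ is finite. For $M\in\B(a,o)$, let $M_K$ be the sum of the isotypic components of $M$ indexed by $K$. We say that $M$ \emph{lies in} $K$ if $M_K=M$.

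\begin{defi}
A \emph{cut} is a nonempty proper subset $K$ of some $X_a$ with $\partial K$ finite. Its \emph{sides} are $K$ and $K^c$. Cuts that correspond under an equivalence of objects of $\B$ are identified.
\end{defi}

\begin{lem}\label{oneside}
Let $K\subset X_a$ be a cut and $M\in\B(b,o)$. For almost all simple $n\in\B(a,b)$, the object $nM$ lies in one side of $K$.
\end{lem}

\begin{proof}
If $nM$ has summands $x\in K$ and $x'\notin K$, then $x'\prec x\bar MM$. So $x$ is within bounded distance of $\partial K$, and $n\prec x\bar M$.
\end{proof}

A family of morphisms $g_x:Zx\to Z'x$, indexed by $x\in\Omega\subset X_a$, is \emph{parallel} if $(g_x\otimes1)(1\otimes\alpha)=(1\otimes\alpha)g_{x'}$ for all $\alpha:x'\to xS$ with $x,x'\in\Omega$. Passing to mates reduces to the case where $Z'$ is the unit.

\begin{lem}\label{prefix}
Let $\Omega\subset X_a$ be nonempty and connected, with $\partial\Omega$ finite. There are a simple $U\in\B(a,c)$ and a subset $\Omega^\flat\subset X_c$ such that:
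\begin{enumerate}[label=(\roman*)]
\item $z\mapsto Uz$ is a bijection $\Omega^\flat\to\Omega$, and $\capa\Omega=d(U)^2\capa\Omega^\flat$;
\item the parallel families $Zx\to x$ on $\Omega$ are those obtained from a morphism $Z\to U\bar U$ and the action of $U\bar U$ on $Uz$;
\item parallel families on a large enough finite connected subset of $\Omega$ extend uniquely to $\Omega$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\Omega'\subset\Omega$ finite and connected, the parallel families $Zx\to x$ on $\Omega'$ are the morphisms from $Z$ to a unital subalgebra $Q_{\Omega'}\subset\bigoplus_{x\in\Omega'}x\bar x$, namely the kernel of the defining equations. A parallel family is determined by any one of its members, so $Q_{\Omega'}$ embeds in each $x\bar x$. As $\Omega'$ grows, these algebras therefore stabilize at some $Q$. This gives (iii). By Lemma \ref{subalg}, $Q=U\bar U$. Each $x\in\Omega$ is a left $Q$-module, so $x=Uz$ with $z$ simple. This defines $\Omega^\flat$ and gives (ii). All morphisms $x'\to xS$ with $x,x'\in\Omega$ are $Q$-linear, so $(xS)_\Omega=U(zS)_{\Omega^\flat}$, and (i) follows.
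\end{proof}

\begin{defi}
Let $Z\in\B(b,a)$. A \emph{$Z$-cut} on $X_a$ is a family of subobjects $F(x)\subset Zx$, $x\in X_a$, extended additively to $\B(a,o)$, whose \emph{defect set}
\[W(F)=\{x\in X_a: F(xS)\ne F(x)S\}\]
is finite. Let $p_x$ be the projection onto $F(x)$, and put $\partial_xF=p_x\otimes1-p_{xS}$. Writing $\rk$ for the dimension of the image, we define the \emph{capacity}, \emph{energy} and \emph{density} of $F$ by
\[\capa F=\tfrac12\sum_xd(x)\rk\partial_xF,\qquad \en F=\tfrac12\sum_xd(x)\Tr\big((\partial_xF)^2\big),\qquad \sigma_F(x)=\frac{d(F(x))}{d(Zx)}.\]
\end{defi}

Clearly $\en F\le\capa F$ and $\capa(VF)=d(V)\capa F$, and each point of $W(F)$ contributes at least $1/2$ to $\capa F$. A cut is a $1$-cut with the same capacity. If $p,p'$ are the projections onto subobjects $M,M'$, then
\begin{equation}\label{rank}
\rk(p-p')=2d(M+M')-d(M)-d(M').
\end{equation}
Consequently, if $0\to Z'\to Z\to Z''\to0$ is exact, the $Z'$-cut $F'$ and the $Z''$-cut $F''$ obtained from $F$ by intersection and by image satisfy
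\begin{equation}\label{submod}
\capa F'+\capa F''\le\capa F.
\end{equation}

Taking the adjoint of the mate is an antiunitary map $\Hom(y,Zx)\to\Hom(x,\bar Zy)$. The \emph{transpose} of $F$ is the $\bar Z$-cut $\bar F$ on $X_b$ for which $\Hom(x,\bar F(y))$ is the image of $\Hom(y,F(x))$. The analogous map $\Hom(y,ZxS)\to\Hom(x,\bar Zy\bar S)$ carries the action of $\partial_xF$ to that of $-\partial_y\bar F$. These spaces contribute to capacity and energy with the symmetric weight $d(x)d(y)$. Hence
\[\capa\bar F=\capa F,\qquad\en\bar F=\en F.\]

\begin{ex}\label{translate}
Let $K\subset X_a$ and $L\subset X_b$ be cuts. By transposition, the $Z$-cut $x\mapsto(Zx)_L$ has capacity $d(Z)\capa L$. The \emph{corner} $C_{K,L}$ is the $Z$-cut equal to $(Zx)_L$ for $x\in K$ and to $0$ elsewhere. Its transpose is the corner $C_{L,K}$ for $\bar Z$. We call $K$ and $L$ \emph{nested} if, for every simple $Z$, one of the four corners $C_{K,L}$, $C_{K,L^c}$, $C_{K^c,L}$, $C_{K^c,L^c}$ is zero. The cut $\{1\}\subset X_o$ is nested with every cut.
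\end{ex}

Choose a point $m_b\in X_b$ for each $b$, with $m_o=1$.

\begin{defi}
Let $\D$ be a tensor subcategory of some $\B(b,b)$, and let $n\in\B(a,b)$ be simple. The \emph{orbit} $P=n\D$ is the set of simple summands of the objects $nY$, $Y\in\D$. It is a \emph{coset} if $\bar nn\in\D$. Let $\hat P\subset X_a$ be the set of simple summands of the objects $n'm_b$, $n'\in P$. A subset $K\subset X_a$ \emph{divides} $P$ if $\hat P\cap K$ and $\hat P\setminus K$ are both infinite.

Let $\kappa(\D)\in[1,\infty]$ be the infimum of the capacities of the cuts, in any $X_a$, that divide a $\D$-coset. A cut attaining this infimum is \emph{efficient for $\D$}. A cut is \emph{efficient} if it is efficient for some $\D$.
\end{defi}

By Lemma \ref{oneside}, whether a cut divides $P$ does not depend on the choice of $m_b$.

\begin{lem}\label{coarea}
Let $P$ be a $\D$-coset and $F$ a $Z$-cut. If $\sigma_F$ takes both values $0$ and $1$ infinitely often on $\hat P$, then $\en F\ge d(Z)\kappa(\D)$.
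\end{lem}

\begin{proof}
The projection $z$ onto $Z(xS)_{\{x'\}}$ commutes with $p_{xS}$. Hence
\[d(x)\Tr\big(z(\partial_xF)^2\big)\ge d(x)|\Tr(z\,\partial_xF)|=d(Z)w(x,x')|\sigma_F(x)-\sigma_F(x')|.\]
Summing gives $\en F\ge d(Z)\int_0^1\capa\{\sigma_F>t\}\,dt$, and these level sets divide $P$.
\end{proof}

\begin{lem}\label{orbit}
If a cut $K$ divides an orbit $n\D$, then $\kappa(\D)\le\capa K$.
\end{lem}

\begin{proof}
The largest subobject of $\bar nn$ that belongs to $\D$ is a subalgebra. Write $n=Ux$ accordingly, by Lemma \ref{subalg}. Then $x\D$ is a coset. Frobenius reciprocity gives $\Hom(nY,nY')=\Hom(xY,xY')$ for $Y,Y'\in\D$, so multiplication by $U$ is a bijection $x\D\to n\D$. By Lemma \ref{oneside}, we may apply Lemma \ref{coarea} to the $U$-cut $z\mapsto(Uz)_K$.
\end{proof}

\subsection{A lower bound for capacities}

In the next result the nonzero values of the density may be arbitrarily small. This is what allows us to intersect cuts with their translates.

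\begin{prop}\label{lower}
Let $P\subset\Irr\B(a,b)$ be a $\D$-coset, and let $F_0$ be a $Z_0$-cut on $X_a$ with $Z_0$ simple. If $\{x:F_0(x)\ne0\}$ divides $P$, then $\capa F_0\ge d(Z_0)\kappa(\D)$.
\end{prop}

\begin{proof}
Put $W=W(F_0)$ and $m=m_b$. Call a $Z$-cut $F$ on $X_a$, for any $Z$, \emph{admissible} if $W(F)\subset W$ and $F$ vanishes wherever $F_0$ does. The graph $X_a\setminus W$ has finitely many components. On each of them an admissible $F$ is determined by one of its values, and it vanishes everywhere or nowhere. So for fixed $Z$, the admissible $Z$-cuts satisfy the ascending chain condition. Their capacities take finitely many values.

For almost all $n\in P$, the object $nm$ lies in a single component $\Omega(n)$, and $F(nm\bar mm)=F(nm)\bar mm$ for all admissible $F$. Then $F(nm)$ is a right $\bar mm$-submodule of $Znm$. By (B2), $F(nm)=F(n)m$ for a unique subobject $F(n)\subset Zn$. Let $G$ be the set of these $n$, with the finite fibres of $n\mapsto\Omega(n)$ removed. It is cofinite in $P$.

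For $n\in G$, let $\lambda(n)$ be the minimum of $\capa F/d(n)$ over the admissible $\bar n$-cuts $F$ such that $F(n)$ contains the unit of $\bar nn$. Put $\lambda(n)=\infty$ if there are none.

\smallskip
\emph{Step 1. Let $F$ be an admissible $Z$-cut, $Z\neq0$. If some morphism $V\to F(n)$ has a surjective mate $g:V\bar n\to Z$, then $\capa F\ge d(Z)\lambda(n)$.}

Consider the diagram $M$ with objects
\[M_*=1_b,\qquad M_\infty=\bar n,\qquad M_x=\bar nx\ \ (x\in X_a),\qquad M'_x=\bar nxS\ \ (x\in W).\]
Given subobjects $N_x\subset M_x$, write $N(-)$ for their additive extension. We choose the arrows so that the subdiagrams are described by the conditions
\begin{gather*}
N_*m\subset N(nm),\qquad N_x\subset N_\infty x\ \text{ if }F_0(x)=0,\\
N_xS=N(xS)\ \text{ if }x\notin W,\qquad N_xS+N(xS)\subset N_x'\ \text{ if }x\in W.
\end{gather*}
This is possible by decomposing $nm$ and $xS$ into simple objects and passing to mates. For instance, the second condition corresponds to the evaluation $M_x\bar x\to M_\infty$. For real $t$ with $0\le t\le\lambda(n)$, put
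\[\theta(N)=\sum_{x\in W}d(x)\Big(d(N'_x)-\tfrac12d(N_xS)-\tfrac12d(N(xS))\Big)+t\,d(N_\infty)-t\,d(n)d(N_*).\]
Let $N\subset M$ be a subdiagram. The sum over $W$ is nonnegative, so $\theta(N)\ge0$ if $N_*=0$ or $N_\infty=\bar n$. Otherwise $N_*=1$ and $N_\infty=0$, and then $\theta(N)\ge0$ by \eqref{rank} and the definition of $\lambda(n)$. By Proposition \ref{king}, $\theta\ge0$ on the subdiagrams of $VM$. Take $N_*=V$, $N_\infty=\ker g$, $N_x=(g\otimes1)^{-1}F(x)$ and $N_x'=N_xS+N(xS)$. Then $\theta(N)=\capa F-t\,d(Z)$, which proves Step 1.

\smallskip
Step 1 applies whenever $Z$ is simple and $F(n)\ne0$. In particular $\lambda(n)$ depends only on $\Omega(n)$. So $\lambda=\min_{n\in G}\lambda(n)$ exists, and $\capa F_0\ge d(Z_0)\lambda$. It remains to prove that $\kappa(\D)\le\lambda$.

Let $G_0=\{n\in G:\lambda(n)=\lambda\}$. For $n\in G_0$, choose an $\bar n$-cut $F_n$ that is maximal among those realizing $\lambda(n)$. By Step 1, the set $\Sigma(n)=\{n'\in G:F_n(n')\ne0\}$ is contained in $G_0$. It is a nonempty union of fibres of $\Omega(\cdot)$, hence infinite.

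\smallskip
\emph{Step 2. Let $n'\in\Sigma(n)$ and $V=F_n(n')$, and let $g:V\bar n'\to\bar n$ be the mate of the inclusion. Then $g(VF_{n'})\subset F_n$.}

Both $F'=VF_{n'}\cap g^{-1}F_n$ and $F''=F_n+g(VF_{n'})$ are admissible. Applying \eqref{submod} to $VF_{n'}\oplus F_n$ and $(g,-1):V\bar n'\oplus\bar n\to\bar n$, we get
\[\capa F'+\capa F''\le\lambda\,d(V\bar n')+\lambda\,d(n).\]
The object $F'(n')$ contains $V\otimes1\subset V\bar n'n'$, so $\capa F'\ge\lambda\,d(V\bar n')$ by Step 1. Thus $F''$ realizes $\lambda(n)$, and $F''=F_n$ by maximality.

\smallskip
\emph{Step 3. Construction of a cut.}

The maps $g$ of Step 2 are surjective, so their composites are nonzero. Hence $\Sigma(n')\subset\Sigma(n)$ for $n'\in\Sigma(n)$. Fix $n\in G_0$ with $\Sigma(n)$ minimal. Then $n\in\Sigma(n')$ for all $n'\in\Sigma(n)$.

By Step 2, $Y=F_n(n)$ is a unital subalgebra of $\bar nn$. Write $n=Ux_0$ and $Y=\bar x_0x_0$ as in Lemma \ref{subalg}. The values of $F_n$ are left $Y$-modules, again by Step 2. So $F_n=\bar x_0F$ for an admissible $\bar U$-cut $F$, and $\capa F=\lambda\,d(U)$.

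Let $n'\in\Sigma(n)$ and $y=F(n')$. We claim that the mate $\alpha:Uy\to n'$ is an isomorphism. It is surjective since $n'$ is simple. The nonzero right $Y$-module $F_{n'}(n)$ equals $y'x_0$ for some $y'\subset\bar n'U$, and the mate $\beta:n'\to U\bar y'$ is injective. By Step 2, the product $F_n(n')F_{n'}(n)\to\bar nn$ has image in $Y$. This says that the pairing $yy'\to\bar UU$ factors through the unit, or equivalently that $\beta\alpha=1_U\otimes\gamma$ for some $\gamma:y\to\bar y'$. So $\ker\alpha=U\ker\gamma$. The inclusion $\ker\gamma\to\bar Un'$ then has zero mate. Hence $\ker\gamma=0$, which proves the claim.

Tensoring with $m$, we find that for almost all $x\in\hat P$, either $F(x)=0$ or the natural map $UF(x)\to x$ is an isomorphism. Both cases occur infinitely often.

The orbit $P'=x_0\D$ is a coset. Multiplication by $U$ sends $\hat P'$ into $\hat P$. Multiplication by $\bar U$ sends $\hat P$ into $\hat P'$, because $\bar Un'\subset x_0(\bar nn')$ and $\bar nn'\in\D$ for $n'\in P$. So for almost all $z\in\hat P'$, the above alternative holds for every $x\prec Uz$. If moreover $\bar F(z)\ne0$, then $z\prec F(x)$ for such an $x$. This forces $Uz=x$ and $\bar F(z)=Uz$. Thus $\sigma_{\bar F}$ is $0$ or $1$ almost everywhere on $\hat P'$. It is nonzero at the infinitely many points $z=F(x)$. It differs from $1$ at the infinitely many points $z\prec\bar Ux$ with $x\in\hat P$ and $F(x)=0$. Lemma \ref{coarea} gives $d(U)\kappa(\D)\le\capa\bar F=\lambda\,d(U)$.
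\end{proof}

\begin{cor}\label{tight}
If $K$ is efficient and $Z$ is simple, then every parallel family $g_x\in\End(Zx)$ on $K$ is a constant scalar.
\end{cor}

\begin{proof}
Let $K$ be efficient for $\D$ and divide the $\D$-coset $P$. One of the finitely many components $\Omega$ of $K$ divides $P$. With the notation of Lemma \ref{prefix}, the $\bar U$-cut $x\mapsto(\bar Ux)_{\Omega^\flat}$ is nonzero exactly on $\Omega$. Proposition \ref{lower} gives $\capa K\le\capa\Omega^\flat=\capa\Omega/d(U)^2$. Since $\capa K$ is the sum of the capacities of its components, $\Omega=K$ and $d(U)=1$. Now use Lemma \ref{prefix}(ii).
\end{proof}

\subsection{Nested families}

The next result replaces the finiteness of the number of tight cuts of bounded size through an edge of a graph \cite{TW}.

\begin{prop}\label{finite}
Let $\rho\ge1$. Let $\mathcal T_\rho$ be the set of cuts $K$ with $\capa K\le\rho$ that divide a coset of some $\D$ with $\capa K<\kappa(\D)+1/(2\rho)$. Then $\mathcal T_\rho$ is finite.
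\end{prop}

\begin{proof}
For $K\in\mathcal T_\rho$, choose $m\in\partial K$, so that $d(m)\le\rho$. The $m$-cut $F_K(y)=(my)_K$ on $X_o$ has capacity at most $\rho^2$. Its defect set $W_K$ consists of those $y$ for which $my$ has a summand in $\partial K$. It contains $1$ and has at most $2\rho^2$ elements.

It suffices to show that all the $W_K$ are contained in one finite set. Indeed, the summands of $\bar mm$ belong to $W_K$, and $d(\bar mm)\le\rho^2$. By (B2) and (B3) this leaves finitely many pairs $(a,m)$. Each point of $\partial K$ is a summand of $my$ for some $y\in W_K$, which leaves finitely many $K$.

Suppose there is no such finite set. Then along some sequence of cuts we have $W_K=W\sqcup W'_K$, where $W\ni1$ is fixed and the nonempty sets $W'_K$ eventually avoid any given finite set. Choose a finite set $B$ that contains the $2$-neighbourhood of $W$ and meets each component of $X_o\setminus W$ in a connected set to which Lemma \ref{prefix}(iii) applies. Take $K$ in the sequence with $W'_K\cap B=\emptyset$, and let $P$ be the $\D$-coset that it divides.

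The projections $p_y$ of $F_K$ are parallel on $B\setminus W$. Extend them from $B$ to a family $p'$ that is parallel on $X_o\setminus W$. Since $p'_{y'}$ is the restriction of $p'_y\otimes1$ along an isometry $y'\to yS$, all the $p'_y$ are projections. They commute with the central projections $p_y$.

The $m$-cut $p'$ has the same defect as $p$ on $W$, and none elsewhere. The $m$-cuts $p(1-p')$ and $(1-p)p'$ have no defect on $W$, and elsewhere their defect has rank at most that of $p$. So each of the three has capacity at most
\[d(m)\capa K-\tfrac12<d(m)\kappa(\D).\]
The transposes of $p(1-p')$ and $(1-p)p'$ vanish on $K^c$ and on $K$ respectively. By Proposition \ref{lower}, both vanish almost everywhere on $\hat P$. So almost everywhere on $\hat P$, the density of the transpose of $p'$ is the indicator function of $K$. This contradicts Lemma \ref{coarea}.
\end{proof}

\begin{lem}\label{corners}
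Let $K\subset X_a$ and $L\subset X_b$ be cuts. There are only finitely many simple $Z\in\B(b,a)$ for which the four corners are nonzero. For each of them, if the generator contains a suitable finite set of simple objects, then
\begin{align}
\textstyle\sum_{\text{four corners }C}\capa C&<2d(Z)(\capa K+\capa L),\label{four}\\
\en C_{K,L}+\capa C_{K^c,L^c}&<d(Z)(\capa K+\capa L).\label{two}
\end{align}
\end{lem}

\begin{proof}
Let $x\in X_a$ and $y\in X_b$ belong to the sides $K_0$ and $L_0$. On $\Hom(y,ZxS)$, let $\alpha$ and $\beta$ be the projections defined by $(Zx)_{L_0^c}S$ and $Z(xS)_{K_0^c}$. For the corners indexed by $(K_0,L_0)$, $(K_0,L_0^c)$, $(K_0^c,L_0)$ and $(K_0^c,L_0^c)$, the operator $\partial_xC$ acts on this space as
\[\beta-\alpha,\qquad\alpha,\qquad-\beta,\qquad0\]
respectively.

By Lemma \ref{oneside}, for almost all $Z$ the objects $Zx'$, $x'\in\partial K$, lie in a common side $L_1$, and the objects $\bar Zy'$, $y'\in\partial L$, lie in a common side $K_1$. Then $\alpha\ne0$ implies $x\in K_1$, and $\beta\ne0$ implies $y\in L_1$. So $C_{K_1^c,L_1^c}$ has no defect. It vanishes on $K_1$, hence everywhere. This proves the first assertion.

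Write $\tr$ for the ordinary trace. We have $\sum_{x,y}d(x)d(y)\tr\alpha=2d(Z)\capa L$, and likewise for $\beta$ and $K$. Also
\[\rk(\beta-\alpha)=\tr\alpha+\tr\beta-2\tr(\alpha\wedge\beta),\qquad\tr\big((\beta-\alpha)^2\big)=\tr\alpha+\tr\beta-2\tr(\alpha\beta).\]
So \eqref{four} holds once $\alpha\wedge\beta\ne0$ for some $(x,y)$, and \eqref{two} holds once $\alpha\beta\ne0$ for some $(x,y)\in K\times L$.

Identify $\Hom(y,ZxS)$ with $\Hom(\bar S,\bar yZx)$. Then $\alpha$ and $\beta$ are induced by the projections $\tilde\alpha,\tilde\beta\in\End(\bar yZx)$ onto $\bar y(Zx)_{L_0^c}$ and $\overline{(\bar Zy)_{K_0^c}}\,x$. These do not depend on $S$, and it suffices to verify the two conditions for them. Let $\tau$ be the normalized trace.

Choose $x\in K$ with $(Zx)_{L^c}\ne0$, and $y\in L$ with $(\bar Zy)_{K^c}\ne0$. Since $Z$ is simple, taking partial traces over $\bar y$ and $x$ gives $\tau(\tilde\alpha\tilde\beta)=\tau(\tilde\alpha)\tau(\tilde\beta)>0$. This proves \eqref{two}.

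Now choose $x_1\in K$ and $y_1\in L$ with $y_1\prec Zx_1$, and choose $x_2\notin K$ and $y_2\notin L$. Over the four pairs $(x_i,y_j)$, the numbers $\tau(\tilde\alpha)$ sum to $2$, and so do the numbers $\tau(\tilde\beta)$. If $\tilde\alpha\wedge\tilde\beta=0$ for all four pairs, it follows that $\tilde\alpha\vee\tilde\beta=1$ for all four. But for $(x_1,y_1)$ both projections vanish on the copies of the unit in $\bar y_1Zx_1$. This proves \eqref{four}.
\end{proof}

\begin{thm}\label{nested}
For every $\rho\geq1$ there is a finite family of efficient cuts, closed under complements, in which any two members (possibly equal) are nested, and which contains an efficient cut for every $\D$ with $\kappa(\D)\le\rho$.
\end{thm}

\begin{proof}
We consider only those $\D$ with $\kappa(\D)\le\rho$. Since $\mathcal T_{\rho+1}$ is finite, each $\kappa(\D)$ is attained. Moreover there is $\delta>0$, independent of $\D$, such that a cut dividing a $\D$-coset is efficient for $\D$ or has capacity at least $\kappa(\D)+\delta$.

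Choose a generator $S'$ containing the simple objects required by Lemma \ref{corners} for all $K,L\in\mathcal T_{\rho+1}$. Capacity is additive in the generator. So for large $N$, each $\D$ has efficient cuts with respect to $S^{\oplus N}\oplus S'$, and they are also efficient for $\D$ with respect to $S$. We take the family of all these cuts, and use the new generator for the rest of the proof.

Suppose that two members $K,L$, with $\capa K\ge\capa L$, have four nonzero corners for some simple $Z$. Let $P$ be the coset that makes $K$ efficient. Call a corner \emph{essential} if it is nonzero at infinitely many points of $\hat P$. By Proposition \ref{lower}, an essential corner has capacity at least $d(Z)\capa K$. By \eqref{four}, some corner is inessential, say $C_{K,L^c}$.

Lemma \ref{coarea} then gives $\en C_{K,L}\ge d(Z)\capa K$. By \eqref{two}, $\capa C_{K^c,L^c}<d(Z)\capa L$. So $C_{K^c,L^c}$ is inessential too, and the same argument gives $\capa C_{K,L^c}<d(Z)\capa L$. The transposes of these two corners vanish on $L$, and at each point of $L^c$ at least one of them is nonzero. Since $L$ is efficient, this contradicts Proposition \ref{lower}.
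\end{proof}

\section{Amalgamated free products}\label{sec:amalgam}

\subsection{Categories and algebras}

For a finite family $(a_e)_{e\in E}$ of objects of $\B$, repetitions allowed, put $\E(e,f)=\B(a_e,a_f)$ and $\E=\bigoplus_{e,f}\E(e,f)$. The multitensor categories of this form are those \emph{unitarily Morita equivalent} to $\C$.

\begin{defi}
Let $\V_1,\V_2$ be tensor subcategories of $\E$, and let $\V_0=\V_1\cap\V_2$. A \emph{letter} of type $i\in\{1,2\}$ is a simple object of $\V_i$ that is not in $\V_0$. A \emph{reduced word} is a nonempty product of letters of alternating types. We write $\E=\V_1*_{\V_0}\V_2$ if $\V_1$ and $\V_2$ generate $\E$ and no reduced word has a nonzero summand in $\V_0$.
\end{defi}

Assume this holds. Multiplying a letter by an object of $\V_0$ gives a sum of letters of the same type. By merging adjacent letters, we see that every simple object outside $\V_0$ is a summand of a reduced word.

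If $X,X'$ are reduced words, expand $\bar XX'$ from the middle in the same way. A summand in $\V_0$ can occur only if all letters cancel in pairs. So a simple object $Z$ has a well-defined \emph{type}, an alternating sequence which is empty for $Z\in\V_0$. The expansion also shows:
\begin{enumerate}[label=$(*)$]
\item if $X,X'$ have the same type, ending with $i$, then each simple summand of $\bar XX'$ is in $\V_0$ or has a type that begins and ends with $i$.
\end{enumerate}
Let $\ell(Z)$ be the number of $1$'s in the type of $Z$. Then $\ell(Z)\le\ell(Z_1)+\ell(Z_2)$ whenever $Z\prec Z_1Z_2$.

The functor $\omega$ is a tensor functor from $\E$ to bimodules over the semisimple algebra $R=\prod_e\omega(a_e)$. Let $\pi:\omega X\otimes\omega Y\to\omega(XY)$ be the quotient map, and let $\iota$ be its section given by the symmetric separability idempotent of $R$. The space $A_\E=\bigoplus_{Z\in\Irr\E}\End(\omega Z)^*$ is spanned by the coefficients $[\varphi|\xi]$, where $\xi\in\omega Z$ and $\varphi\in(\omega Z)^*$. It is an algebra under
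\[[\varphi|\xi][\psi|\eta]=[(\varphi\otimes\psi)\iota\,|\,\pi(\xi\otimes\eta)].\]
Its unit is $[t|1_R]$, where $t$ is the regular trace of $R$. This is the algebra underlying the weak Hopf algebra reconstructed from $\omega$. Each tensor subcategory $\V$ gives a subalgebra $A_\V$. If $\V$ is finite, then $A_\V$ is the dual of a semisimple weak Hopf algebra, and is therefore semisimple \cite[Section 2.5]{ENO}.

Every coefficient of $XY$ is a sum of products of coefficients of $X$ and of $Y$. Hence each $A_{\E(e,e)}$ is a full corner of $A_\E$. If $a_e=o$, this corner is $H$. Adjoining $o$ to the family if necessary, we see that $A_\E$ is always Morita equivalent to $H$.

\begin{prop}\label{algebra}
Let $\E=\V_1*_{\V_0}\V_2$ with $\V_2$ finite, and put $A=A_\E$ and $A_i=A_{\V_i}$. Then $A=A_1*_{A_0}A_2$. Moreover $H$ is homologically smooth if and only if $A_1$ is, and $\max(1,\cd(H))=\max(1,\cd(A_1))$.
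\end{prop}

\begin{proof}
Write $A=\bigoplus_\tau A^\tau$ according to types. For the first assertion it suffices to show that the surjection $A^\tau\otimes_{A_0}A^{(j)}\to A^{\tau j}$ is injective when $\tau$ is nonempty and does not end with $j$.

A linear form on the source is a natural family $\beta_{X,Y}\in\End(\omega X\otimes\omega Y)$, for $X$ of type $\tau$ and $Y$ of type $(j)$, such that
\[(\iota\otimes1)\beta_{XT,Y}(\pi\otimes1)=(1\otimes\iota)\beta_{X,TY}(1\otimes\pi)\qquad(T\in\V_0).\]
Take for $T$ the unit. Applying $t$ to the middle factor shows that $\beta_{X,Y}$ factors through $\pi$, and inserting $1_R$ there shows that its image lies in that of $\iota$. So $\beta_{X,Y}=\iota\gamma_{X,Y}\pi$, and the condition becomes $\gamma_{XT,Y}=\gamma_{X,TY}$.

By Frobenius reciprocity, any morphism $XY\to X'Y'$ is a sum of composites $XY\to X'TY\to X'Y'$, where $T$ is a common summand of $\bar X'X$ and $Y'\bar Y$. By $(*)$, $T\in\V_0$. So $\gamma$ commutes with all such morphisms. It therefore defines a linear form on $A^{\tau j}$ that pulls back to $\beta$. This proves injectivity.

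It follows that $A$ is induced from $A_0$ as a left and as a right $A_1$-module, hence is projective on both sides. It also contains $A_1$ as a bimodule summand. So the functor $A^e\otimes_{A_1^e}-$ is faithfully exact, preserves and reflects type $FP_\infty$, and preserves projective dimension.

Put $\Omega_A=\ker(A\otimes_{A_0}A\to A)$. This bimodule represents the derivations that vanish on $A_0$, so
\[\Omega_A=\bigoplus_{i=1,2}A^e\otimes_{A_i^e}\Omega_{A_i}.\]
The bimodules $A\otimes_{A_0}A$, $A_1\otimes_{A_0}A_1$ and $\Omega_{A_2}$ are finitely generated projective. The remaining assertions follow for $A$, and hence for $H$ by Morita invariance.
\end{proof}

\subsection{The amalgam of a nested family}

Let $H$ be finitely generated. Let $(K_e\subset X_{a_e})_{e\in E}$ be a finite family of cuts, any two of them (possibly equal) nested, with an involution $e\mapsto\bar e$ such that $a_{\bar e}=a_e$ and $K_{\bar e}=K_e^c$. We adapt the construction of a tree from a nested system \cite{Du79}. Put
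\begin{gather*}
R(e,f)=\{Z\in\Irr\B(a_e,a_f): Zx\text{ lies in }K_e\text{ for all }x\in K_f\},\\
\Eq(e,f)=R(e,f)\cap R(\bar e,\bar f),\qquad R^\circ(e,f)=R(e,f)\setminus\Eq(e,f).
\end{gather*}
Conjugation maps $R(e,f)$ to $R(\bar f,\bar e)$, and $R(e,f)$ is disjoint from $R(\bar e,f)$ and from $R(e,\bar f)$. Nestedness says that these three sets and $R(\bar e,\bar f)$ cover $\Irr\B(a_e,a_f)$.

If $Z\prec Z_1Z_2$ with $Z_1\in R(e,f)$ and $Z_2\in R(f,g)$, then $Z\in R(e,g)$. Moreover $Z\in\Eq$ if and only if both $Z_i$ are, because $\bar Z_1\prec Z_2\bar Z$ and $\bar Z_2\prec\bar ZZ_1$. Let $I(e,g)$ be the set of those $Z\in R^\circ(e,g)$ that have no such decomposition with both $Z_i$ in $R^\circ$. These sets are stable under multiplication by $\Eq$. Define subcategories of $\E$ by
\begin{gather*}
\Irr\V_0(e,f)=\Eq(e,f),\qquad\Irr\V_1(e,f)=\Eq(e,f)\sqcup I(\bar e,f),\\
\Irr\V_2(e,f)=\Eq(e,f)\sqcup\Eq(\bar e,f).
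\end{gather*}

\begin{prop}\label{tree}
We have $\E=\V_1*_{\V_0}\V_2$, with $\V_2$ finite and $\V_1$ finitely generated. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\ell$ is unchanged when a label is replaced by its complement, and on $R(e,f)$ it vanishes exactly on $\Eq(e,f)$;
\item $\ell(Z)=\ell(Z_1)+\ell(Z_2)$ if $Z\prec Z_1Z_2$ with $Z_1\in R(e,f)$ and $Z_2\in R(f,g)$;
\item no $K_f$ divides an orbit of any $\V_1(e,e)$.
\end{enumerate}
\end{prop}

\begin{proof}
Clearly $\V_0$ and $\V_2$ are tensor subcategories. If $x\in K_f$, $x'\notin K_f$ and $Z\in\Irr\V_2(e,f)$, then $Z(x\oplus x')$ meets both sides of $K_e$. So $\V_2$ is finite by Lemma \ref{oneside}.

\emph{$\V_1$ is closed under products.} Let $Z\prec Z_1Z_2$ with $Z_1\in I(\bar e,f)$ and $Z_2\in I(\bar f,g)$. We have $Z_2\prec\bar Z_1Z$ and $\bar Z_1\in I(\bar f,e)$. This excludes $Z\in R(e,\bar g)$ and $Z\in R^\circ(e,g)$. By symmetry $Z\notin R^\circ(\bar e,\bar g)$. So $Z\in\Eq(e,g)$ or $Z\in R^\circ(\bar e,g)$.

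Suppose that $Z\prec Y_1Y_2$ with $Y_1\in R^\circ(\bar e,h)$ and $Y_2\in R^\circ(h,g)$. By Frobenius reciprocity, $\bar Z_1Y_1$ and $Z_2\bar Y_2$ have a common simple summand $X$. Then $Z_2\prec XY_2$ and $\bar Z_1\prec X\bar Y_1$. These relations exclude $X\in R(f,h)$ and $X\in R(f,\bar h)$. So $X$ is in $R^\circ(\bar f,h)$ or $R^\circ(\bar f,\bar h)$, which contradicts $Z_2\in I$ or $\bar Z_1\in I$. Hence $Z\in\V_1$.

\emph{Generation.} The identity of $a_e$ belongs to $\V_2(e,\bar e)$. So it suffices to show that each $Z\in R^\circ(e,f)$ is a summand of a composable product of elements of $I$. For this we bound the length $k$ of a decomposition $Z\prec Z_1\cdots Z_k$ with $Z_i\in R^\circ(g_{i-1},g_i)$, $g_0=e$, $g_k=f$.

Choose simple objects $Y_i$ with $Y_0=Z$, $Y_k=1$ and $Y_{i-1}\prec Z_iY_i$. Fix $x\in K_f$ and $y\notin K_e$. Then $Y_i(x\oplus\bar Zy)$ meets both sides of $K_{g_i}$, so the pairs $(g_i,Y_i)$ belong to a finite set depending only on $Z$. We show that they are distinct, by proving that the functions $\sigma_i(z)=d((Y_iz)_{K_{g_i}})/d(Y_iz)$ satisfy $\sigma_{i-1}\ge\sigma_i$ and $\sigma_{i-1}\ne\sigma_i$.

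Let $q_u$ be the projection of $Z_iu$ onto the complement of $Z_i\,u_{K_{g_i}}$ in $(Z_iu)_{K_{g_{i-1}}}$. It is natural in $u$, and it is not always zero because $Z_i\notin\Eq$. For an isometry $j:Y_{i-1}\to Z_iY_i$, a partial trace over $z$ gives
\[\|q_{Y_iz}(j\otimes1_z)\|^2=d(Y_{i-1}z)\big(\sigma_{i-1}(z)-\sigma_i(z)\big).\]
Suppose this vanishes for all $z$. Take $z=\bar Y_iu$ and compose with the evaluation $Y_i\bar Y_i\to1$. We get $q_u(j'\otimes1)=0$, where $j':Y_{i-1}\bar Y_i\to Z_i$ is the mate of $j$. Since $j'$ is surjective, $q_u=0$ for all $u$, a contradiction.

\emph{Freeness.} A letter in $\E(e,f)$ belongs to $R^\circ(\bar e,f)$ if it has type $1$, and to $\Eq(e,\bar f)$ if it has type $2$. So the letters of a reduced word are composable. If the word lies in $\E(e,f)$ and contains a letter of type $1$, its summands belong to $R^\circ(e',f')$. Here $e'$ is $\bar e$ or $e$ according as the word begins with type $1$ or $2$, and $f'$ is $f$ or $\bar f$ according as it ends with type $1$ or $2$. None of these sets meets $\Eq(e,f)$. Thus $\E=\V_1*_{\V_0}\V_2$.

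Inserting identities turns a composable product of $k$ elements of $I$ into a reduced word with $k$ letters of type $1$. This gives (i) and (ii).

The category $\E$ is finitely generated, so it is generated by $\V_2$ and a finitely generated $\V'$ with $\V_0\subset\V'\subset\V_1$. By uniqueness of types, $\V'=\V_1$.

Finally, the elements of a $\V_1(e,e)$-orbit in $\E(f,e)$ have type $\tau$ or $\tau1$, for a fixed $\tau$ not ending with $1$. Those of type $\tau$ differ by objects of $\V_0$, so they are finite in number. All the others send $K_e$ into the same side of $K_f$. This proves (iii).
\end{proof}

\section{Accessibility}

In the next two propositions, $H\ne\CC$ and $H^+$ is a finitely presented left module.

First, $H$ is finitely generated. Indeed $H^+=HL^+$ for some finitely generated Hopf $*$-subalgebra $L$. The linear form equal to $\varepsilon$ on $L$ and to $0$ on the other coefficient spaces vanishes on $HL^+$. So it equals $\varepsilon$, and $L=H$.

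Choose a generator $S_1$ and a finite presentation of $H^+$ on a basis of $H_{S_1}\cap H^+$. We fix $S=S_1^{\otimes k}$, with $k$ so large that $H_S$ contains the coefficients of the relations. Let $M$ be a left $H$-module, and let $\delta:H_{SS}\to M$ be a linear map with
\begin{equation}\label{cocycle}
\delta(hh')=h\delta(h')+\delta(h)\varepsilon(h')\qquad(h,h'\in H_S).
\end{equation}
Then $\delta$ respects the relations, so it agrees on $H_S$ with a cocycle defined on $H$. If $M$ is injective, this cocycle is a coboundary.

Let $E_\rho$ be the family of Theorem \ref{nested}, together with the cut $K_{e_0}=\{1\}\subset X_o$ and its complement. Note that $K_e=R(e,e_0)$. We compute $\ell$ on $X_{a_e}$ by regarding this set as $\Irr\E(e,e_0)$.

\begin{prop}\label{kneser}
The function $\kappa$ takes only finitely many values.
\end{prop}

\begin{proof}
Let $\Sigma$ be the set of simple summands of $SS$. We show that for every $\rho$, the efficient cuts in $E_\rho$ have at most $2|\Sigma|+2|\Sigma|^3$ different capacities.

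A \emph{crossing} of $s\in\Irr\C$ by $e$ is a pair $x\in K_e$, $x'\notin K_e$ with $s\prec\bar xx'$. Its \emph{depth} is $\ell(x)$. By Proposition \ref{tree}, $\ell(s)=\ell(x)+\ell(x')$.

Let $(y,y')$ be a crossing of the same $s$ by $f$, with the same depth. Frobenius reciprocity gives a simple $X$ with $y\prec Xx$ and $y'\prec Xx'$. By nestedness, $X$ is in $R(f,e)$ or in $R(\bar f,\bar e)$. In both cases additivity gives $\ell(X)=0$. So $X\in\Eq(f,e)$, and $\capa K_e=\capa K_f$ by Example \ref{translate}. Thus $s$ and the depth of a crossing determine the capacity of the cut.

Let $K_e$ be efficient, and choose a crossing $(x,x')$ of some $s\prec S$ by $e$. If $\ell(x')\le1$, there are at most $2|\Sigma|$ possibilities for $s$ and the depth. So assume $\ell(x')\ge2$. Then $x'\prec vy$ with $v\in I(\bar e,f)$, $y\in K_f$ and $\ell(y)\ge1$. In particular $f\neq e_0$. Also $f\ne\bar e_0$, since $K_e$ is infinite. So $K_f$ is efficient.

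Let $p,q,r$ be the projections of the following corners for $\bar v$:
\[p:\ C_{K_e,K_f^c},\qquad q:\ C_{K_e^c,K_f},\qquad r:\ C_{K_e^c,K_f^c}.\]
Since $v\in R^\circ(\bar e,f)$, we have $p+q+r=1$ and $r\ne0$. Also $q_{x'}\ne0$. For $z\in\B(a_e,o)$, write $p_0,p_1,p_2$ for the projections $p_z\otimes1\otimes1$, $p_{zS}\otimes1$, $p_{zSS}$ of $\bar vzSS$, and likewise for $q$ and $r$.

\smallskip
\emph{Claim. For some $z$ and some ordering $(\alpha,\beta,\gamma)$ of $(p,q,r)$, we have $\alpha_0\beta_1\gamma_2\ne0$.}

Suppose not. Consider the natural family
\[\vartheta_{z,Y}=(p_z\otimes1)q_{zY}-(q_z\otimes1)p_{zY}\in\End(\bar vzY),\qquad Y\in\C.\]
Inserting $1=p+q+r$ at the missing position in each term gives
\begin{align*}
\vartheta_{z,S}\otimes1+\vartheta_{zS,S}-\vartheta_{z,SS}={}&p_0q_1r_2+q_0r_1p_2+r_0p_1q_2\\&-q_0p_1r_2-p_0r_1q_2-r_0q_1p_2=0.
\end{align*}
Fix $z_0\in X_{a_e}$. The natural endomorphisms of $X\mapsto\omega(\bar vz_0X)$ form the injective left $H$-module $\End(\omega(\bar vz_0))\otimes H^*$. For $h\in H_Y$ put $\delta(h)_X=(\mathrm{id}\otimes h)(\omega\vartheta_{z_0X,Y})$. The identity above is \eqref{cocycle}. Hence there is a natural family $g'$ with $g'_1=0$ and $g'_{XS}-g'_X\otimes1=\omega\vartheta_{z_0X,S}$. By induction on the powers of $S$, each $g'_X$ is a morphism of $\B$. Compress $g'_{\bar z_0z}$ by an isometry $1\to z_0\bar z_0$. This gives a natural family $g_z\in\End(\bar vz)$ with
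\[g_{zS}-g_z\otimes1=\vartheta_{z,S}.\]

By the formula for $\vartheta$, the family $g$ is parallel on $K_e$ and on $K_e^c$. By Corollary \ref{tight} it is a constant scalar on each side. At every $z'\in\partial K_e\setminus K_e$, the projection $q_{z'}$ therefore equals the difference of these two scalars. Since $q_{x'}\ne0$, we get $q_{z'}=1$ at all such points.

So $r$ vanishes on $K_e\cup\partial K_e$, and $\partial_zp$ and $\partial_zr$ have orthogonal ranges for all $z$. Hence
\[\capa p+\capa r=\capa(1-q)=d(v)\capa K_f,\]
and both terms on the left are positive. The transposes of $p$ and $r$ vanish on $K_f$, and at each point of $K_f^c$ at least one of them is nonzero. Since $K_f$ is efficient, this contradicts Proposition \ref{lower}. The claim is proved.

\smallskip
Each of $p,q,r$ is a sum of the projections onto $(\bar v\,z_{\{x\}})_{\{y\}}$, for simple $x$ and $y\prec\bar vx$. So the claim provides three pairs $(x_p,y_p)$, $(x_q,y_q)$, $(x_r,y_r)$, one in each of the three corners, such that the three $x$'s are pairwise at distance at most $2$, and so are the three $y$'s. Then $(x_p,x_q)$ and $(x_p,x_r)$ are crossings by $e$ of some $s_1,s_2\in\Sigma$, and $(y_q,y_r)$ is a crossing by $f$ of some $s_3\in\Sigma$. We have $\ell(x_q)=\ell(y_q)+1$ and $|\ell(x_r)-\ell(y_r)|\le1$. Therefore
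\[\ell(s_1)+\ell(s_2)-\ell(s_3)-2\ell(x_p)\in\{0,1,2\}.\]
This leaves at most $2|\Sigma|^3$ possibilities for $s_1$ and the depth $\ell(x_p)$.
\end{proof}

Now take $\rho$ larger than all finite values of $\kappa$. Let $\E=\V_1*_{\V_0}\V_2$ be the amalgam of $E_\rho$, and let $A=A_1*_{A_0}A_2$ be as in Proposition \ref{algebra}. By Theorem \ref{nested} and Proposition \ref{tree}(iii), $\kappa(\V_1(e,e))=\infty$ for all $e$. By Lemma \ref{orbit}, \emph{no cut at all divides an orbit of $\V_1(e,e)$}.

\begin{prop}\label{vanishing}
We have $\HH^1(A_1,A_1^e)=0$.
\end{prop}

\begin{proof}
\emph{Extension of cuts.} Let $K\subset X_c$ have finite boundary. Let $K'$ be the set of those $n\in\bigsqcup_e\Irr\B(c,a_e)$ for which $nm_{a_e}$ lies in $K$. By Lemma \ref{oneside}, for each $Z\in\E$ and almost all $n$, the object $nZ$ lies on the same side of $K'$ as $n$. Since $\V_1$ is finitely generated, almost all $\V_1$-orbits lie on one side of $K'$. Each of the others does so up to a finite set, because $K$ divides no $\V_1(e,e)$-orbit. So $K'$ differs by a finite set from a union $\tilde K$ of $\V_1$-orbits.

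\emph{Extension of linear forms.} Call $\phi\in H^*$ \emph{almost invariant} if $\phi_{XS}=\phi_X\otimes1$ for all $X$ outside a finite set $W\subset X_o$. Partition $X_o$ into the points of $W$ and the components of $X_o\setminus W$, and apply Lemma \ref{prefix} to each of these finitely many blocks $\Omega$. Since $\omega$ is exact, $\phi|_\Omega$ is the action of an element $\eta\in\omega(U\bar U)$.

Let $p_X$ be the projection onto $(\bar UX)_{\Omega^\flat}$. It is zero for $X\notin\Omega$. For $X=Uz\in\Omega$ it is the projection onto $z\subset\bar UUz$, so the action of $U\bar U$ on $X$ is $d(U)(\mathrm{ev}\otimes1)(1_U\otimes p_X)$. Thus
\[\phi_X=\sum_\Omega d(U)\,(\mathrm{ev}\otimes1)(1_U\otimes p_X)(\eta\otimes1).\]
In this formula, replace each set $K=\Omega^\flat$ by its extension $\tilde K$. We obtain a natural, right $R$-linear family $\tilde\phi_n\in\End(\omega n)$, for $n\in\bigoplus_e\E(e_0,e)$. It agrees with $\phi$ almost everywhere on $\Irr\C$. The identity $\tilde\phi_{nZ}=\tilde\phi_n\otimes_R1$ holds for almost all simple $n$ when $Z\in\E$, and for all $n$ when $Z\in\V_1$.

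\emph{Derivations of $A$.} Let $1_H\in A$ be the unit of $H=A_{\E(e_0,e_0)}$, and put $N=1_HA$. Make $\End_\CC(N)$ an $A$-bimodule by $(aTb)(z)=T(za)b$. Let $\mathcal K$ be the sub-bimodule of operators that vanish on almost all coefficient spaces. The bimodule map
\[A1_H\otimes1_HA\to\mathcal K,\qquad a\otimes b\mapsto\mathbf h(\,\cdot\,a)\,b,\]
is bijective on the corner at $1_H$, by the orthogonality relations. Since $1_H$ is full, it is bijective. So $\mathcal K$ is a progenerator for $A$-bimodules. By Morita invariance, compression identifies $\HH^1(A,\mathcal K)$ with $\HH^1(H,1_H\mathcal K1_H)$.

A derivation $D:H\to1_H\mathcal K1_H$ has the form $h\mapsto hT-Th$, where $T(z)=D(z)(1)$. Put $\tau(z)=T(z_{(1)})\mathcal S(z_{(2)})$. Then $\tau(zs)=\tau(z)\varepsilon(s)$ for $s\in H_S$ and for $z$ in almost all $H_X$. So $\tau$ has finite rank, and
\[T(z)=\sum_i h_i\,\phi_i(z_{(1)})z_{(2)},\]
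with $h_i\in H$ and $\phi_i$ almost invariant. Define $\tilde T$ on $N$ by $\tilde T[\varphi|\xi]=\sum_ih_i[\varphi\tilde\phi_i|\xi]$. The derivation $a\mapsto a\tilde T-\tilde Ta$ takes values in $\mathcal K$ and vanishes on $A_1$, and its compression is cohomologous to $D$. So every derivation $A\to\mathcal K$ is inner on $A_1$. The same therefore holds for every derivation $A\to A\otimes A$.

\emph{Derivations of $A_1$.} Let $D:A_1\to A_1\otimes A_1$ be a derivation. Since $A_0$ is separable, we may assume that $D$ vanishes on $A_0$. It then extends to a derivation $A\to A\otimes A$ that vanishes on $A_2$. This extension is inner on $A_1$. Applying the $A_1$-bimodule projection $A\otimes A\to A_1\otimes A_1$, we see that $D$ is inner.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The case $H=\CC$ is trivial. Otherwise, combine Propositions \ref{algebra}, \ref{tree} and \ref{vanishing}.
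\end{proof}

\begin{proof}[Proof of Theorem \ref{dimone}]
For a Hopf algebra, $\cd(H)$ is the global dimension, and smoothness means that the trivial module is of type $FP$ \cite[Appendix]{WYZ}. The argument at the start of this section shows that $H$ is finitely generated if $H^+$ is, and the converse is clear. So (i) and (ii) are equivalent. Proposition \ref{algebra} shows that (iii) implies (i).

Assume (i) and apply Theorem \ref{main}. Then $A_1$ is smooth, $\cd(A_1)\le1$ and $\HH^1(A_1,A_1^e)=0$. The cohomological dimension of a smooth algebra is the top degree in which $\HH^\bullet(A_1,A_1^e)$ is nonzero \cite[Section 2]{LC}. So $\cd(A_1)=0$, and $A_1$ is separable, hence finite-dimensional. Thus $\V_1$ is finite, and (iii) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assertion (ii) is immediate from Theorem \ref{dimone}(iii).

In (i), every object of $\B$ is equivalent to $o$. A finite-dimensional Hopf $*$-subalgebra of $H$ is a connected Q-system, hence a matrix algebra. Having a counit, it equals $\CC$. So all finite tensor subcategories of all $\B(a,a)$ are trivial.

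Let $L\subset H$ be a finitely generated Hopf $*$-subalgebra. Then $\cd(L)\le1$ by \cite[Section 3]{Bi16}. Theorem \ref{dimone} gives an amalgam $\E$ of finite categories $\V_i$ for $L$, which we regard inside $\B$. The $\V_i(e,e)$ are trivial, so all letters are invertible. Hence so are all simple objects of $\E$.

Choose a simple $m\in\B(a_e,o)$ whose underlying comodule is an $L$-comodule. Then $m\bar m\in\E(e,e)$. Its summands are invertible, so they form a finite group, which must be trivial. Thus $m$ is invertible. For a simple $L$-comodule $X$, the object $mX\bar m$ is simple in $\E$, so $X$ is invertible. As $L$ was arbitrary, $H=\CC\Gamma$ for a torsion-free group $\Gamma$ of cohomological dimension at most one over $\CC$. Such a group is free \cite{Du79}.
\end{proof}

\begin{rem}
Finite generation alone does not imply accessibility, even for groups \cite{Du93}. Our proof uses positivity, notably in Lemma \ref{subalg} and Proposition \ref{king}. We make no claim about cosemisimple Hopf algebras that have no CQG structure.
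\end{rem}

\begin{rem}
Morita equivalence cannot be removed from Theorem \ref{dimone}. The algebra $\mathcal O(O(2))$ is smooth of dimension one, but its finite-dimensional Hopf subalgebras and group-like elements generate only $\CC[\det]$. Its comodule category is Morita equivalent to that of the group algebra of $\mathbb Z/2*\mathbb Z/2$.
\end{rem}

\section{An example}

We conclude by making Theorem \ref{main} explicit for the free unitary algebra $H=A_u(N)$, $N\ge2$. It is generated by the entries of a matrix $u$ such that $u$ and $\bar u$ are unitary.

\begin{prop}
Let $A_1\subset M_2(H)$ be the $*$-subalgebra generated by the elements $e_{12}\otimes u_{ij}$. Then $M_2(H)=A_1*_{\CC^2}M_2(\CC)$ and $\HH^1(A_1,A_1^e)=0$.
\end{prop}

\begin{proof}
Take $E=\{1,2\}$ and $a_1=a_2=o$, so that $A_\E=M_2(H)$. Let $\V_1$ be generated by $u\in\E(1,2)$, and let $\V_2$ be generated by $1\in\E(1,2)$. By \cite{Ba97}, the simple comodules are indexed by the words in $u$ and $\bar u$. The product of two words is their concatenation when the last symbol of the first equals the first symbol of the second.

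The letters of type $1$ are the nonempty alternating words. A letter of type $2$ placed between two of them forces the adjacent symbols to agree. So every nonzero reduced word is simple and is not a unit, and $\E=\V_1*_{\V_0}\V_2$. Proposition \ref{algebra} gives the decomposition.

The full corner $e_{11}A_1e_{11}$ is generated by the coefficients of $u\bar u$. It is the quantum automorphism algebra of $M_N(\CC)$ \cite{Ba99}, which is twisted Calabi-Yau of dimension $3$ \cite{BFG}. The vanishing follows by Morita invariance.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ADC} {\sc Arano, Y., and De Commer, K.} Torsion-freeness for fusion rings and tensor C*-categories. {\em J. Noncommut. Geom. 13} (2019), 35--58.

\bibitem{Ba97} {\sc Banica, T.} Le groupe quantique compact libre $U(n)$. {\em Comm. Math. Phys. 190} (1997), 143--172.

\bibitem{Ba99} {\sc Banica, T.} Symmetries of a generic coaction. {\em Math. Ann. 314} (1999), 763--780.

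\bibitem{Be} {\sc Bergman, G. M.} On groups acting on locally finite graphs. {\em Ann. of Math. 88} (1968), 335--340.

\bibitem{Bi16} {\sc Bichon, J.} Gerstenhaber-Schack and Hochschild cohomologies of Hopf algebras. {\em Doc. Math. 21} (2016), 955--986.

\bibitem{Bi18} {\sc Bichon, J.} Cohomological dimensions of universal cosovereign Hopf algebras. {\em Publ. Mat. 62} (2018), 301--330.

\bibitem{Bi26} {\sc Bichon, J.} Monoidal invariance of the cohomological dimension of Hopf algebras: the finite case. arXiv:2602.12731.

\bibitem{BFG} {\sc Bichon, J., Franz, U., and Gerhold, M.} Homological properties of quantum permutation algebras. {\em New York J. Math. 23} (2017), 1671--1695.

\bibitem{BKLR} {\sc Bischoff, M., Kawahigashi, Y., Longo, R., and Rehren, K.-H.} {\em Tensor categories and endomorphisms of von Neumann algebras}. Springer, 2015.

\bibitem{CHJP} {\sc Chen, Q., Hern\'andez Palomares, R., Jones, C., and Penneys, D.} Q-system completion for C* 2-categories. {\em J. Funct. Anal. 283} (2022), 109524.

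\bibitem{DD} {\sc Dicks, W., and Dunwoody, M. J.} {\em Groups acting on graphs}. Cambridge University Press, 1989.

\bibitem{DK} {\sc Dijkhuizen, M., and Koornwinder, T.} CQG algebras: a direct algebraic approach to compact quantum groups. {\em Lett. Math. Phys. 32} (1994), 315--330.

\bibitem{Du79} {\sc Dunwoody, M. J.} Accessibility and groups of cohomological dimension one. {\em Proc. London Math. Soc. 38} (1979), 193--215.

\bibitem{Du85} {\sc Dunwoody, M. J.} The accessibility of finitely presented groups. {\em Invent. Math. 81} (1985), 449--457.

\bibitem{Du93} {\sc Dunwoody, M. J.} An inaccessible group. In {\em Geometric group theory, Vol. 1}. Cambridge University Press, 1993, pp. 75--78.

\bibitem{ENO} {\sc Etingof, P., Nikshych, D., and Ostrik, V.} On fusion categories. {\em Ann. of Math. 162} (2005), 581--642.

\bibitem{FF} {\sc Fima, P., and Freslon, A.} Graphs of quantum groups and K-amenability. {\em Adv. Math. 260} (2014), 233--280.

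\bibitem{FW} {\sc Freslon, A., and Weber, M.} Discrete quantum subgroups of free unitary quantum groups. arXiv:2403.01526.

\bibitem{HK} {\sc Hoshino, M., and Kitamura, K.} A note on quantum subgroups of free quantum groups. arXiv:2403.11151.

\bibitem{IK} {\sc Izumi, M., and Kosaki, H.} On a subfactor analogue of the second cohomology. {\em Rev. Math. Phys. 14} (2002), 733--757.

\bibitem{Ki} {\sc King, A. D.} Moduli of representations of finite dimensional algebras. {\em Quart. J. Math. 45} (1994), 515--530.

\bibitem{LC} {\sc Le Clainche, J.} Homological smoothness of Hopf-Galois extensions. arXiv:2412.04365.

\bibitem{Liu} {\sc Liu, Z.} Exchange relation planar algebras of small rank. {\em Trans. Amer. Math. Soc. 368} (2016), 8303--8348.

\bibitem{LR} {\sc Longo, R., and Roberts, J. E.} A theory of dimension. {\em K-Theory 11} (1997), 103--159.

\bibitem{RZ} {\sc Ren, W., and Zhu, R.} Gorenstein homological invariants and monoidal model categories of Hopf algebras. arXiv:2601.20249.

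\bibitem{St} {\sc Stallings, J. R.} On torsion-free groups with infinitely many ends. {\em Ann. of Math. 88} (1968), 312--334.

\bibitem{Sw} {\sc Swan, R. G.} Groups of cohomological dimension one. {\em J. Algebra 12} (1969), 585--610.

\bibitem{TW} {\sc Thomassen, C., and Woess, W.} Vertex-transitive graphs and accessibility. {\em J. Combin. Theory Ser. B 58} (1993), 248--268.

\bibitem{Ve} {\sc Vergnioux, R.} K-amenability for amalgamated free products of amenable discrete quantum groups. {\em J. Funct. Anal. 212} (2004), 206--221.

\bibitem{WYZ} {\sc Wang, X., Yu, X., and Zhang, Y.} Calabi-Yau property under monoidal Morita-Takeuchi equivalence. {\em Pacific J. Math. 290} (2017), 481--510.

\bibitem{ZhuAS} {\sc Zhu, R.} Artin-Schelter Gorenstein property of Hopf Galois extensions. arXiv:2501.02828.

\bibitem{ZhuCY} {\sc Zhu, R.} Skew Calabi-Yau property of faithfully flat Hopf Galois extensions. arXiv:2501.02830.

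\end{thebibliography}

\end{document}
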